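\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{notation}{Notation}

\newcommand{\dS}{\text{d-}\Sigma}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\tsc}{\tau_{\mathrm{sc}}}
\newcommand{\trig}{\tau_{\mathrm{rig}}}
\newcommand{\tden}{\tau_{\mathrm{den}}}

\begin{document}

\title{Scott Complexity, Scattered Orders and Rigid Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Scott complexities of scattered linear orders and of rigid linear orders. For infinite orders the two lists coincide: $\Pi_\alpha$ for $\alpha\geq 3$, $\dS_\alpha$ for successor $\alpha\geq 3$, and $\Sigma_\alpha$ for successor $\alpha\geq 5$, except that $\Sigma_{\lambda+2}$ is missing for every limit ordinal $\lambda$. This answers a question of Gonzalez, Harrison-Trainor, and Ho, who obtained $\Sigma_{\lambda+1}$. We also find the list for orders that are both rigid and scattered, and the list for each bound on the Hausdorff rank.

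The examples come from transfinitely iterated substitutions on colored orders. The exception at $\lambda+2$ comes from a back-and-forth version of Lindenbaum's absorption theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Scott sentence} for a countable structure $\mathcal A$ is a sentence of $\mathcal L_{\omega_1\omega}$ whose countable models are exactly the copies of $\mathcal A$. Scott \cite{Sc65} showed that one always exists. Following Montalb\'an \cite{Mo15}, let $uSR(\mathcal A)$ and $pSR(\mathcal A)$ be the least $\alpha\geq1$ for which $\mathcal A$ has a $\Pi_{\alpha+1}$, respectively a $\Sigma_{\alpha+2}$, Scott sentence. Alvir, Greenberg, Harrison-Trainor, and Turetsky \cite{AGHT} refined both ranks as follows.

\begin{definition}
The \emph{Scott complexity} of $\mathcal A$ is the smallest of the classes $\Sigma_\alpha$, $\Pi_\alpha$, $\dS_\alpha$ that contains a Scott sentence for $\mathcal A$.
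\end{definition}

They proved that the values taken are $\Pi_\alpha$ for $\alpha\geq1$, $\dS_\alpha$ for successor $\alpha$, and $\Sigma_\alpha$ for successor $\alpha\geq3$. Gonzalez and Rossegger \cite{GR} ruled out $\Sigma_3$ for linear orders and realized all other values apart from $\Sigma_{\lambda+1}$, $\lambda$ a limit. That case was settled by Gonzalez, Harrison-Trainor, and Ho.

\begin{theorem}[\cite{GHTH}]\label{thm:old}
If $\lambda$ is a countable limit ordinal, then $\Sigma_{\lambda+1}$ is the Scott complexity of a scattered linear order, and also of a rigid linear order.
\end{theorem}

Here \emph{scattered} means that the rationals do not embed, and \emph{rigid} means that the identity is the only automorphism. The orders of Theorem \ref{thm:old} were the first scattered orders known to have a Scott complexity on the $\Sigma$ side. The same paper excludes $\Sigma_4$ for scattered orders, and asks whether any $\Sigma_\alpha$ other than $\Sigma_{\lambda+1}$ can occur \cite[Question 1]{GHTH}. We extend Theorem \ref{thm:old} to a full classification, which answers this question for every $\alpha$.

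\begin{theorem}\label{thm:main}
The Scott complexities of infinite scattered linear orders are exactly:
\begin{enumerate}
\item $\Pi_\alpha$ for $\alpha\geq3$;
\item $\dS_\alpha$ for successor $\alpha\geq3$;
\item $\Sigma_\alpha$ for successor $\alpha\geq5$ not of the form $\lambda+2$ with $\lambda$ a limit.
\end{enumerate}
The same list gives the Scott complexities of infinite rigid linear orders.
\end{theorem}

Imposing both conditions at once removes three entries.

\begin{theorem}\label{thm:both}
The Scott complexities of infinite rigid scattered linear orders are those of Theorem \ref{thm:main} other than $\Pi_4$, $\dS_4$, and $\Sigma_5$.
\end{theorem}

Alvir and Rossegger \cite{AR} proved that a scattered order of Hausdorff rank $\xi$ has a $\dS_{2\xi+1}$ Scott sentence, and that this bound is attained. Our scattered examples all have the least rank that their theorem permits.

\begin{theorem}\label{thm:rank}
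For $\xi\geq1$, the Scott complexities of infinite scattered linear orders of Hausdorff rank at most $\xi$ are the classes in Theorem \ref{thm:main} that are contained in $\dS_{2\xi+1}$.
\end{theorem}

In the first half of the paper we build the examples. We start from three colored orders of low complexity and raise their ranks by substitution. Colored orders were analyzed by Gonzalez, \L e\l yk, Rossegger, and Szlufik \cite{GLRS}, who found a dense two-colored order of complexity $\Sigma_3$. Our example $W_\Sigma$ borrows their idea of a parameter that can slide into the side carrying fewer patterns of colors. Using infinitely many colors lets us make it rigid and scattered. The substitutions play the role that powers of $\zeta$ play in \cite{GR}.

In the second half we explain the gap at $\lambda+2$, which is absent for arbitrary linear orders \cite{GR}. Call an interval $C=[x,y)$, with $x<y$, \emph{doubling} if $C\cong C+C$. An order with such an interval is not scattered, since $C$ can be halved indefinitely. It is not rigid either, since the decompositions $C+(C+C)$ and $(C+C)+C$ of $C$ give an automorphism moving one cut point to the other.

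\begin{theorem}\label{thm:gap}
Let $\lambda$ be a limit ordinal. A linear order with a $\Sigma_{\lambda+2}$ Scott sentence has either a $\dS_{\lambda+1}$ Scott sentence or a doubling interval.
\end{theorem}

The proof rests on Lindenbaum's theorem that $C\cong X+C+Y$ implies $C\cong X+C\cong C+Y$ (see \cite[Chapter 1]{Ros}). Absorption results of Lindenbaum and Tarski were used in the Scott analysis of linear orders by Gonzalez and Harrison-Trainor \cite{GHT}. We need a version with back-and-forth equivalence in place of isomorphism, which is Lemma \ref{lem:lind}.

\begin{notation}
Structures and ordinals are countable, and $\lambda$ is always a limit ordinal. The order types of $\mathbb N$, $\mathbb Z$, $\mathbb Q$ are $\omega$, $\zeta$, $\eta$. The reverse of $A$ is $A^*$, and $A\cdot B$ is the sum of copies of $A$ indexed by $B$. In particular $2(\lambda+n)=\lambda+2n$. A \emph{block} is a class of the relation ``there are finitely many points between $x$ and $y$''. The \emph{Hausdorff rank} of a scattered order is the least $\xi$ such that collapsing blocks $\xi$ times leaves a finite order.
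\end{notation}

\section{The construction of the linear orders}

A \emph{colored order} is a linear order in which each point $w$ has exactly one color $c(w)\in\mathbb N$, with a unary predicate for each color. A \emph{word} is a colored order with a least element, named by a constant. We regard uncolored orders as having a single color, and write $\pt n$ for one point of color $n$.

\subsection{Three seeds}

Partition the nonzero colors into infinite sets $I_0,J_0,I_1,J_1,\dots$. Let $M_i$ and $N_i$ be colored orders whose points have pairwise distinct colors, taken from $I_i$ and $J_i$ respectively. We use two versions. In the \emph{discrete} version every $M_i$ and $N_i$ is a single point, and in the \emph{dense} version they all have type $\eta$. Let $e_0,e_1,\dots$ list $\{0\}\cup\bigcup_iJ_i$ with each entry repeated infinitely often.

\begin{definition}
The \emph{seeds} are the words
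\begin{align*}
W_\Pi&=\textstyle\sum_{i\in\omega}(\pt0+M_i),\\
W_d&=W_\Pi+p+N_0,\\
W_\Sigma&=\textstyle\sum_{i\in\omega}(\pt{e_i}+M_i)+p+\big(\cdots+\pt0+N_1+\pt0+N_0\big),
\end{align*}
where $p$ is a point of color $0$.
\end{definition}

The discrete seeds are scattered of Hausdorff rank $1$. The dense seeds have type $1+\eta$, and each of their nontrivial intervals contains infinitely many colors.

\subsection{Substitutions}

A \emph{substitution} is a sequence $U=(U(n))_{n\in\mathbb N}$ of words. For a colored order $W$ put
\[U[W]=\sum_{w\in W}U(c(w)).\]
The summand indexed by $w$ is the \emph{cell} of $w$, and its least point is the \emph{head} $h(w)$.

Let $P$ be a word of type $\omega$ in which every finite sequence of colors appears as a segment of consecutive points. The same is then true of every tail of $P$. Let $Q$ be a word of type $\omega$ in which each color appears infinitely often and adjacent points have different colors. Let $Q_n$ be a tail of $Q$ that does not begin with color $n$. Define
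\[\rho(n)=\pt n+\pt n+Q_n,\qquad \sigma(n)=\pt n+P.\]
We will see that $\rho$ raises Scott ranks by one and $\sigma$ raises them by two.

To iterate $\sigma$, put $\sigma^0(n)=\pt n$ and $\sigma^{\gamma+1}(n)=\sigma^\gamma[\sigma(n)]$. Then $\sigma^\gamma(n)$ is an initial segment of $\sigma^{\gamma+1}(n)$, and at limits we take unions. The word $\sigma^\gamma(n)$ has type $\omega^\gamma$ and begins with color $n$. An induction on $\varepsilon$ gives
\[\sigma^{\gamma+\varepsilon}[W]=\sigma^\gamma[\sigma^\varepsilon[W]].\]

Finally, we remove the colors using one of three substitutions by uncolored orders:
\[\tsc(n)=(n+1)+\zeta,\qquad \trig(n)=(n+1)+\omega^*\cdot\omega,\qquad \tden(n)=n+1.\]

\begin{theorem}\label{thm:table}
Let $\gamma\geq0$ and $\beta=2+2\gamma$. For the discrete seeds, the linear order $\tsc[\sigma^\gamma[W]]$ is scattered and has the following Scott complexity:
\[\begin{array}{c|cccc}
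W&W_\Pi&W_d&W_\Sigma&\rho[W_\Sigma]\\\hline
\text{complexity}&\Pi_{\beta+2}&\dS_{\beta+2}&\Sigma_{\beta+3}&\Sigma_{\beta+4}
\end{array}\]
If $\gamma\geq1$ or $W=\rho[W_\Sigma]$, then $\trig[\sigma^\gamma[W]]$ is rigid, scattered, and of the same complexity. For the dense seeds, $\tden[W_\Pi]$, $\tden[W_d]$, and $\tden[W_\Sigma]$ are rigid and have complexities $\Pi_4$, $\dS_4$, and $\Sigma_5$.
\end{theorem}

\section{Tools for colored linear orders}

We begin with the known results that we use.

\begin{theorem}\label{thm:known}
Let $\alpha,\xi\geq1$.
\begin{enumerate}
\item \cite{Mo15} $uSR(\mathcal A)\leq\alpha$ if and only if every automorphism orbit of $\mathcal A$ is $\Sigma_\alpha$-definable, and $pSR(\mathcal A)\leq\alpha$ if and only if this holds after naming some finite tuple.
\item \cite{Mi83,AKM} A structure with both a $\Sigma_{\alpha+1}$ and a $\Pi_{\alpha+1}$ Scott sentence has a $\dS_\alpha$ Scott sentence.
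\item \cite{AR} A scattered order of Hausdorff rank $\xi$ has a $\dS_{2\xi+1}$ Scott sentence, and $\omega^\xi$ has a $\Pi_{2\xi+1}$ Scott sentence.
\item \cite{As86} $\omega^\xi\cdot(m+1)\leq_{2\xi+1}\omega^\xi\cdot m$ for finite $m\geq1$, and $\omega^\xi\equiv_{2\xi}\omega^{\xi'}$ for $\xi'\geq\xi$.
\end{enumerate}
\end{theorem}

For words we take (1) as the definition of the two ranks. By (1) and (2), if $pSR(\mathcal A)=\alpha\geq2$ is a successor, then $\mathcal A$ has complexity $\Pi_{\alpha+1}$, $\dS_{\alpha+1}$, or $\Sigma_{\alpha+2}$ according as $uSR(\mathcal A)$ is $\alpha$, $\alpha+1$, or $\alpha+2$.

Recall the back-and-forth relations. We write $\bar a\leq_0\bar b$ if the tuples have the same atomic type. For $\alpha>0$, $\bar a\leq_\alpha\bar b$ means that for all $\gamma<\alpha$ and $\bar d$ there is $\bar c$ with $\bar b\bar d\leq_\gamma\bar a\bar c$. Equivalently, every $\Pi_\alpha$ formula true of $\bar a$ is true of $\bar b$. Thus within one countable structure the set $\{\bar b:\bar a\leq_\alpha\bar b\}$ is $\Pi_\alpha$-definable.

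For increasing tuples in colored orders, $\bar a\leq_\alpha\bar b$ holds exactly when the colors agree and each open interval cut out by $\bar a$ is $\leq_\alpha$ the corresponding interval of $\bar b$. Also, $A\leq_1B$ exactly when every sequence of colors realized by an increasing tuple of $B$ is realized by one of $A$. See \cite[Lemma 15.7]{AK} and \cite[Section 2]{GLRS}. Sums over a fixed index order preserve $\equiv_\alpha$. We use these facts without comment.

An uncolored order \emph{has long chains} if it contains arbitrarily long finite chains of successive points. Its \emph{first block} is the block of its least element, and is empty if there is no least element. The \emph{last block} is defined dually.

\begin{lemma}\label{lem:two}
Let $I$ and $J$ have long chains.
\begin{enumerate}
\item If their first blocks have equal size and their last blocks have equal size, then $I\equiv_2J$.
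\item If $x,y\in I$ lie outside the first and last blocks, then for every $\bar b$ there are $x',y',\bar b'$ such that $xy\bar b\leq_1x'y'\bar b'$ and $x',y'$ lie in one block.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a tuple in $J$. Copy those of its points that lie in the first or last block to the same positions in $I$. Send the other points to successive points of a chain lying between the two copied parts. Such a chain exists because only finitely many points of $I$ do not lie between those parts. Each resulting interval is empty, or has the same finite size as the original, or corresponds to an infinite interval of $J$. So the original tuple is $\leq_1$ the new one. This gives (1) by symmetry, and (2) by taking $J=I$.
\end{proof}

Suppose $\bar w,\bar w'$ are tuples in a word $W$ with the same colors. Tuples $\bar x,\bar x'$ in $U[W]$ \emph{correspond along $\bar w,\bar w'$} if, for each $i$, the points $x_i$ and $x_i'$ occupy the same position in the cells of $w_i$ and $w_i'$.

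\begin{definition}
Let $\beta\geq1$. A substitution $U$ is a \emph{$\beta$-code} for the word $W$ if:
\begin{enumerate}
\item[(C1)] $\bar x\equiv_\beta\bar x'$ whenever $\bar x,\bar x'$ correspond along tuples with the same atomic type;
\item[(C2)] for each $n$, the set $\{h(w):c(w)=n\}$ is $\Sigma_{\beta+1}$-definable in $U[W]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $U$ be a $\beta$-code for $W$.
\begin{enumerate}
\item If $\bar w\leq_\alpha\bar w'$ and $\bar x,\bar x'$ correspond along $\bar w,\bar w'$, then $\bar x\leq_{\beta+\alpha}\bar x'$.
\item If $\alpha\geq1$ and $D\subseteq W^k$ is $\Sigma_\alpha$-definable, then $h(D)$ is $\Sigma_{\beta+\alpha}$-definable in $U[W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction, the case $\alpha=0$ being (C1). Let $\gamma<\alpha$, and let $\bar d'$ lie in the cells of $\bar v'$. Choose $\bar v$ with $\bar w'\bar v'\leq_\gamma\bar w\bar v$, and let $\bar d$ be the corresponding tuple in the cells of $\bar v$. By induction $\bar x'\bar d'\leq_{\beta+\gamma}\bar x\bar d$. Every ordinal below $\beta+\alpha$ is at most some such $\beta+\gamma$, so we are done.

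For (2), the set of heads is $\Sigma_{\beta+1}$-definable. On this set each color of $W$ is defined by a $\Sigma_{\beta+1}$ formula, and so is its complement, as the union of the other colors. Substitute these definitions and relativize all quantifiers to the heads. By induction, $\Sigma_\alpha$ and $\Pi_\alpha$ formulas become $\Sigma_{\beta+\alpha}$ and $\Pi_{\beta+\alpha}$ formulas.
\end{proof}

\begin{proposition}\label{prop:ranks}
Let $W$ be a rigid word in which some color occurs infinitely often, and let $U$ be a $\beta$-code for $W$.
\begin{enumerate}
\item The automorphisms of $U[W]$ are the maps that act on each cell as an automorphism of that cell.
\item $pSR(U[W])\geq\beta+pSR(W)$ and $uSR(U[W])\geq\beta+uSR(W)$.
\item Let $\alpha\geq1$. Suppose every point of $W$ is $\Sigma_\alpha$-definable over $\bar p$, and the orbit of every tuple from a single cell is $\Sigma_{\beta+\alpha}$-definable over the head of that cell. Then every orbit of $(U[W],h(\bar p))$ is $\Sigma_{\beta+\alpha}$-definable.
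\end{enumerate}
In particular, equality holds throughout (2) if the condition on cells in (3) holds for $\alpha=pSR(W)$.
\end{proposition}

\begin{proof}
By (C2), an automorphism of $U[W]$ induces one of $W$. It therefore fixes every head and preserves every cell. This gives (1), and (3) follows from (1) and Lemma \ref{lem:transfer}(2).

For (2), let $\bar y$ be a possibly empty tuple lying in the cells of $\bar p$, and suppose every head is $\Sigma_\varepsilon$-definable over $\bar y$. Since some color occurs infinitely often, two distinct points of $W$ have the same atomic type over $\bar p$. Their heads are $\equiv_\beta$ over $\bar y$ by (C1). Hence $\varepsilon=\beta+\alpha$ for some $\alpha\geq1$. It suffices to show that each $w\in W$ is $\Sigma_\alpha$-definable over $\bar p$.

The point $h(w)$ is defined by a formula $\exists\bar z\,\theta(\bar y,x,\bar z)$, where $\theta$ is $\Pi_{\beta+\gamma}$ for some $\gamma<\alpha$. Let the witnesses lie in the cells of $\bar v$. If $\bar pw\bar v\leq_\gamma\bar pw'\bar v'$, then $h(w')$ satisfies the same formula by Lemma \ref{lem:transfer}(1), and so $w'=w$. Thus the $\Sigma_\alpha$ condition $\exists\bar v'\,(\bar pw\bar v\leq_\gamma\bar pw'\bar v')$ on $w'$ defines $w$.
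\end{proof}

\section{Verification of the examples}

\begin{lemma}\label{lem:seeds}
In both versions, $W_\Pi$, $W_d$, and $W_\Sigma$ are rigid and have $pSR=1$. Their ranks $uSR$ are $1$, $2$, and $3$ respectively.
\end{lemma}

\begin{proof}
Each point of an $M_i$ is the only point of its color. Each point of an $N_i$ is the only point of its color above $p$. Every other point, apart from $p$ and the least element, is the only point of its color between two suitable points of these kinds. So all points are $\Sigma_1$-definable over $p$, and in $W_\Pi$ no parameter is needed.

Call the colors in $\bigcup_iI_i$ \emph{marked}. In $W_d$, the point $p$ is the only point of color $0$ with no marked point above it, which is a $\Pi_1$ condition. In $W_\Sigma$ we add the $\Pi_2$ condition that the marked points are cofinal below it. This proves rigidity and the upper bounds.

In $W_d$, the atomic type of a tuple containing $p$ is unchanged if $p$ is replaced by a sufficiently late point of color $0$ from $W_\Pi$. So $p$ is not $\Sigma_1$-definable.

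In $W_\Sigma$, take a tuple containing $p$ and the least element. Let $x<p<y$ be the neighbors of $p$ in the tuple, allowing $y=\infty$, and choose $p'\in(p,y)$ of color $0$. Clearly $(p,y)\leq_1(p',y)$. A finite sequence of colors from $(x,p')$ consists of a sequence from $(x,p)$ followed by unmarked colors. Every unmarked color occurs cofinally below $p$, so $(x,p)\leq_1(x,p')$. Hence replacing $p$ by $p'$ preserves all $\Pi_1$ formulas true of the tuple. So $p$ is not $\Sigma_2$-definable.
\end{proof}

\begin{lemma}\label{lem:codes}
For every word $W$, the substitution $\rho$ is a $1$-code and $\sigma^\gamma$ is a $2\gamma$-code for $\gamma\geq1$. Each point is definable over the head of its cell, by a $\Sigma_2$ formula for $\rho$ and $\sigma$, and by a $\Sigma_{2\gamma+1}$ formula for $\sigma^\gamma$.
\end{lemma}

\begin{proof}
To check (C1) we may assume that the tuples include the least element. Corresponding intervals with both endpoints in one cell are isomorphic. So we need only compare the \emph{crossing} intervals, namely those whose endpoints lie in different cells or whose right endpoint is $\infty$.

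In $\rho[W]$, a crossing interval contains a tail of $Q$ and so realizes every finite sequence of colors. This gives (C1). The heads are the points having an immediate successor of the same color, which is a $\Sigma_2$ condition. For both $\rho$ and $\sigma$, each point is at a finite distance from its head, and so is $\Sigma_2$-definable over it.

In $\sigma[W]$, the heads are the points with no immediate predecessor, which is a $\Pi_2$ condition. A crossing interval has the form $T+\sigma[Y]+F$, where $T$ is a tail of $P$ and $F$ is finite. Corresponding intervals have the same $T$ and $F$. So it suffices to show that $T+\sigma[Y]\equiv_2T$.

Take a tuple in either order, and enlarge it until all its finite intervals are empty. It now consists of runs of successive points separated by infinite intervals. Each infinite interval contains a tail of $P$, so it is $\leq_1$ every colored order. We respond in the copy of $T$ that begins the other order. A run starting at the least point is copied to the same position. The other runs are copied, in order, to later segments of $T$ with the same colors. The given tuple is $\leq_1$ the response, as required.

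We now induct on $\gamma$. For the successor step write $\sigma^{\gamma+1}[W]=\sigma^\gamma[\sigma[W]]$. Tuples that correspond along tuples of the same atomic type in $W$ also correspond along $\equiv_2$-equivalent tuples of $\sigma[W]$. They are therefore $\equiv_{2\gamma+2}$-equivalent by Lemma \ref{lem:transfer}(1). Condition (C2) follows from Lemma \ref{lem:transfer}(2). That lemma also shows that each $\sigma^\gamma$-head is $\Sigma_{2\gamma+2}$-definable over its $\sigma^{\gamma+1}$-head, which gives the assertion about points.

At a limit $\lambda$, for each $1\leq\gamma<\lambda$ write $\sigma^\lambda[W]=\sigma^\gamma[\sigma^\varepsilon[W]]$, where $\gamma+\varepsilon=\lambda$. Tuples as in (C1) correspond along tuples of the same atomic type in $\sigma^\varepsilon[W]$. So they are $\equiv_{2\gamma}$-equivalent for all $\gamma<\lambda$, which gives (C1). Each point lies in the first $\sigma^\gamma$-cell of its $\sigma^\lambda$-cell for some $\gamma<\lambda$, and so is $\Sigma_{2\gamma+1}$-definable over its head. For the same reason, a point is a $\sigma^\lambda$-head exactly when it is a $\sigma^\gamma$-head for all $\gamma<\lambda$. This is a $\Pi_\lambda$ condition. Since $h(w)$ has color $c(w)$, (C2) follows.
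\end{proof}

\begin{lemma}\label{lem:decolor}
The substitutions $\tsc$ and $\trig$ are $2$-codes for every word, and $\tden$ is a $2$-code for each dense seed. The orbit of a tuple under the automorphisms of its cell is definable over the head, by a $\Sigma_4$ formula in the first two cases and by a $\Sigma_2$ formula in the third.
\end{lemma}

\begin{proof}
In each case the blocks are the displayed finite summands and the displayed copies of $\zeta$ or $\omega^*$, and there is no greatest element. The heads of color $n$ are the first points of the blocks of size $n+1$, which is a $\Sigma_3$ condition. A crossing interval $(x,y)$ has long chains. Its first block consists of the points after $x$ in the block of $x$. Its last block consists of the points before $y$ in the block of $y$, and is empty if $y=\infty$. So (C1) follows from Lemma \ref{lem:two}(1).

Points in the block of a head $h$ are $\Sigma_2$-definable over $h$. For $\tsc$, a point $x\geq h$ is in the cell of $h$ exactly when every point of $(h,x]$ has an immediate predecessor, which is $\Pi_3$. The orbit of a tuple in the copy of $\zeta$ is then determined by its order and its finite distances. For $\trig$, being the $j$th point at or after $h$ with no immediate successor is a $\dS_3$ condition. Every point of the cell lies at a finite distance from such a point.
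\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:table}]
By Lemmas \ref{lem:seeds} and \ref{lem:codes} and Proposition \ref{prop:ranks}, the four words $W$ in the table are rigid, with $(pSR,uSR)$ equal to
\[(1,1),\qquad(1,2),\qquad(1,3),\qquad(2,4).\]
For the same reason, $V=\sigma^\gamma[W]$ is rigid and its ranks are obtained by adding $2\gamma$ on the left. We show that removing the colors adds $2$ on the left. The constant for the least element is $\Pi_1$-definable, so dropping it does not affect the resulting ranks. The complexities can then be read off as explained after Theorem \ref{thm:known}.

If $pSR(V)\geq2$, then Lemma \ref{lem:decolor} and Proposition \ref{prop:ranks} apply to both $\tsc$ and $\trig$. They also apply to $\tden$ and the dense seeds. The cells of $\trig$ and $\tden$ are rigid, so these two substitutions produce rigid orders. The claims of scatteredness hold because a scattered sum of scattered orders is scattered.

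It remains to treat $\tsc[W]$ for a discrete seed $W$. Proposition \ref{prop:ranks} gives all the lower bounds, as well as the upper bounds on $uSR$ for $W_d$ and $W_\Sigma$. We must show that all orbits are $\Sigma_3$-definable over parameters, with no parameters needed for $W_\Pi$. The heads are $\Sigma_3$-definable over $h(p)$, and outright in the case of $W_\Pi$. If $w$ is the greatest point of $W$ or has an immediate successor $w^+$, then orbits in the cell of $w$ are $\Sigma_2$-definable over $h(w)$ or over $h(w),h(w^+)$. The only other $w$ is the point $p$ of $W_\Sigma$, and for it we name one more point, in the copy of $\zeta$ in its cell.
\end{proof}

The other complexities come from ordinals and from almost periodic sums. Part (2) below is the construction of \cite{GHTH}, with a delimiter chosen to be both rigid and scattered.

\begin{proposition}\label{prop:limit}
\leavevmode
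\begin{enumerate}
\item For $\xi\geq1$, the ordinals $\omega^\xi$ and $\omega^\xi\cdot2$ have complexities $\Pi_{2\xi+1}$ and $\dS_{2\xi+1}$.
\item There are rigid scattered orders of Hausdorff rank at most $\lambda$ with complexities $\Sigma_{\lambda+1}$ and $\Pi_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate from Theorem \ref{thm:known}(3) and (4).

For (2), take $0<\delta_0<\delta_1<\cdots$ with limit $\lambda$, and let $f(n)$ be the $2$-adic valuation of $3n-1$. Then $f$ is finite-valued and unbounded on $\mathbb N$, while $\min(i,f)$ has period $2^i$. Put
\[Z=\sum_{n\in\mathbb Z}\big(\omega^{\delta_{f(n)}}+\omega^*\cdot\omega\big),\]
and let $a_n$ be the first point of the $n$th summand. Every bounded interval has Hausdorff rank below $\lambda$, so $Z$ has rank at most $\lambda$. The $a_n$ are exactly the limits from below of points with no immediate successor, so they form a first-order definable set. Since $f$ is not periodic and the summands are rigid, $Z$ is rigid.

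To describe $(Z,a_0)$, say that this definable set has type $\zeta$, contains the parameter, and is unbounded in both directions. Then add, for each $n$, that $[a_n,a_{n+1})$ satisfies a Scott sentence for the $n$th summand. Each conjunct has complexity below $\lambda$. So $(Z,a_0)$ has a $\Pi_\lambda$ Scott sentence and $Z$ has a $\Sigma_{\lambda+1}$ Scott sentence. In the same way, $[a_0,\infty)$ has a $\Pi_\lambda$ Scott sentence.

Comparing summands gives $a_0\equiv_{\delta_i}a_{2^i}$ for every $i$. So $a_0$ is not $\Sigma_\lambda$-definable, and $Z$ has no $\Pi_{\lambda+1}$ Scott sentence. Likewise $[a_0,\infty)\equiv_{\delta_i}[a_{2^i},\infty)$. These two orders are not isomorphic because $f$ is not periodic on $\mathbb N$. So $[a_0,\infty)$ has no Scott sentence of complexity below $\Pi_\lambda$.
\end{proof}

The restrictions at the bottom of the hierarchy are given by the next proposition, whose proof we postpone to the last section. For scattered orders, the exclusion of $\Sigma_4$ is due to \cite{GHTH}.

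\begin{proposition}\label{prop:low}
An infinite linear order $L$ has Scott complexity $\Pi_3$ or $\dS_3$ in each of the following cases:
\begin{enumerate}
\item $L$ has a $\Sigma_4$ Scott sentence and no doubling interval;
\item $L$ has a $\Sigma_5$ Scott sentence and is rigid and scattered.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:both}, and \ref{thm:rank}]
Scattered orders and rigid orders have no doubling intervals. So Theorem \ref{thm:gap} and Proposition \ref{prop:low} exclude every complexity that is not listed. For Theorem \ref{thm:rank} we also use Theorem \ref{thm:known}(3).

As $\gamma$ varies, $\beta=2(1+\gamma)$ runs through all ordinals $2\xi$ with $\xi\geq1$. Proposition \ref{prop:limit} supplies $\Pi_{\beta+1}$, $\dS_{\beta+1}$, $\Pi_\lambda$, and $\Sigma_{\lambda+1}$. Theorem \ref{thm:table} supplies $\Pi_{\beta+2}$, $\dS_{\beta+2}$, $\Sigma_{\beta+3}$, and $\Sigma_{\beta+4}$. This exhausts the list. All of these have rigid scattered examples except $\Pi_4$, $\dS_4$, and $\Sigma_5$, and each of those three has a rigid example and a scattered example.

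It remains to check the Hausdorff ranks. Collapsing the blocks of $\tsc[\sigma^\gamma[W]]$ leaves the order type $2\cdot\omega^\gamma\cdot W$. So, with $\xi=1+\gamma$, the rank is at most $\xi+1$ for a discrete seed and at most $\xi+2$ for $\rho[W_\Sigma]$. Thus $\Pi_{2\xi+2}$, $\dS_{2\xi+2}$, and $\Sigma_{2\xi+3}$ occur in rank at most $\xi+1$, and $\Sigma_{2\xi+4}$ occurs in rank at most $\xi+2$. These are the least ranks allowed by Theorem \ref{thm:known}(3). The same is true of the examples in Proposition \ref{prop:limit}.
\end{proof}

\section{Linear orders with a $\Sigma_{\lambda+2}$ Scott sentence}

In this section words are uncolored. A \emph{factor} of a word is a nonempty interval $[x,y)$, where $y=\infty$ is allowed. A \emph{factorization} is a way of writing it as a finite sum of words. Thus factorizations correspond to finite sets of points other than the least one. The map $1+I\mapsto1+I^*$ reverses finite sums of words and respects all the notions below, so each statement has a mirror image.

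We use the symmetric back-and-forth relations. Let $U\approx_0V$ always hold. For $\alpha>0$, let $U\approx_\alpha V$ if, for every $\gamma<\alpha$, each factorization of either word is matched by a factorization of the other with $\approx_\gamma$-equivalent factors. These are nested equivalence relations that respect finite sums. For tuples, $\bar u\approx_\alpha\bar v$ means that they are ordered alike, taking the least element into account, and cut out $\approx_\alpha$-equivalent factors. A routine induction shows that $\equiv_{2\alpha}$ implies $\approx_\alpha$, which implies $\equiv_\alpha$. In particular, $\approx_\lambda$ and $\equiv_\lambda$ coincide.

\subsection{Absorption}

The next proof follows each point of a tuple as in the Schr\"oder--Bernstein argument. The important feature is that no back-and-forth levels are lost.

\begin{lemma}\label{lem:lind}
Let $X,V_0,V_1,\dots$ be words, and let $Y$ be a word or empty. If $V_n\approx_\alpha X+V_{n+1}+Y$ for all $n$, then $V_0\approx_\alpha X+V_0$.

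In particular, if $C\approx_\alpha X+C+Y$, where each of $X,Y$ is a word or empty, then $C\approx_\alpha X+C\approx_\alpha C+Y$.
\end{lemma}

\begin{proof}
The second statement follows from the first and its mirror image. We prove the first by induction on $\alpha$. The zero and limit cases are immediate, so let $\alpha=\gamma+1$. Put $Z_n=X\cdot n+V_n+Y\cdot n$, and note that $Z_n\approx_\alpha V_0$.

Take a factorization of $Z_0=V_0$. We define matching factorizations of all the $Z_n$, with $\approx_\gamma$-equivalent factors. Call a cut point of $Z_n$ \emph{active} if it lies in $V_n$ and is not the least point of $V_n$. The active points factorize $V_n$. Match this factorization in $X+V_{n+1}+Y$ at level $\gamma$, and leave the other cut points where they are. This factorizes $Z_{n+1}$.

The number of active points never increases, so it is constant from some $m$ on. For $n\geq m$, let $T_n$ be the part of $V_n$ below the first active point, or all of $V_n$ if there are no active points. Then either $T_n\approx_\gamma X+T_{n+1}$ for all $n\geq m$, or $T_n\approx_\gamma X+T_{n+1}+Y$ for all $n\geq m$. By the induction hypothesis, $T_n\approx_\gamma X+T_n$ for all $n\geq m$.

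Fix $n=m+1$. No point ceased to be active in the passage from $Z_m$ to $Z_n$. Hence the last copy of $X$ in $Z_n$, together with the $T_n$ that follows it, lies inside a single factor. We may duplicate or delete this copy of $X$ without changing the $\approx_\gamma$-class of that factor. Duplicating it yields a matching factorization of $X+Z_n$. Since $X+Z_n\approx_{\gamma+1}X+V_0$, we obtain a matching factorization of $X+V_0$.

Conversely, given a factorization of $X+V_0$, run the same process on the summand $V_0$. We obtain a matching factorization of $X+Z_n$ from which the last copy of $X$ may be deleted. The result factorizes $Z_n$, and so it can be matched in $V_0$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $A,X,V$ be words with $A\approx_{\alpha+1}A+X$ and $A\approx_{\alpha+1}A+V$. Then either $V\approx_\alpha V+X$, or $X\cdot n\approx_\alpha Z+V$ for some $n\geq1$ and some $Z$ that is a word or empty.
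\end{lemma}

\begin{proof}
Choose a final factor $V_0$ of $A$, other than $A$ itself, with $V_0\approx_\alpha V$. Given such a proper final factor $V_n$, match its cut point in $A+X$. We obtain a proper final factor $V'$ of $A+X$ with $V'\approx_\alpha V_n$. If $V'$ is contained in $X$, stop. Otherwise $V'=V_{n+1}+X$ for a proper final factor $V_{n+1}$ of $A$, and we continue.

If we stop at step $n$, then $V\approx_\alpha V'+X\cdot n$, which is a final factor of $X\cdot(n+1)$. If we never stop, the mirror image of Lemma \ref{lem:lind} gives $V_0\approx_\alpha V_0+X$.
\end{proof}

\subsection{From equivalence to isomorphism}

Fix $\lambda$. Call a word $U$ \emph{tame} if for each tuple $\bar u$ there is $\delta<\lambda$ such that, within $U$, $\bar u'\approx_\delta\bar u$ implies $\bar u'\approx_\lambda\bar u$. Call an embedding $f$ of words \emph{elementary} if it preserves the least element and $\bar u\approx_\lambda f(\bar u)$ for all $\bar u$. Such an $f$ embeds each factor $[a,b)$ elementarily into $[fa,fb)$, where $f(\infty)=\infty$. The following lemma is the usual theory of atomic models in this setting; compare \cite[Section 3]{GRT}.

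\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}
\item Factors of tame words are tame.
\item A word that embeds elementarily into a tame word is tame.
\item If $U$ is tame and $U\approx_\lambda V$, then $U$ embeds elementarily into $V$. If $V$ is also tame, then $U\cong V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add the endpoints of the factor to the given tuple. For (2), use the $\delta$ that works for the image of the tuple.

For (3), let $x\in U$, let $\delta$ work for $x$, and choose $y\in V$ with $x\approx_\delta y$. For each $\varepsilon\in[\delta,\lambda)$ there is $x'\in U$ with $x'\approx_\varepsilon y$. Then $x'\approx_\delta x$, so $x'\approx_\lambda x$, and so $x\approx_\varepsilon y$. Hence $x\approx_\lambda y$. By (1) we can repeat this step inside the resulting factors. Going forth gives the embedding, and going back and forth gives the isomorphism.
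\end{proof}

The next lemma is the only place where doubling enters. Note that $A+C$ is not assumed to be tame.

\begin{lemma}\label{lem:key}
Let $A,B,C$ be words, with $A$ and $B$ tame. Suppose that $A\approx_\lambda A+C$, that $B\cong C+B$, and that $C\not\cong C+C$. Then $A\cong A+C$.
\end{lemma}

\begin{proof}
By tameness of $B$ and Lemma \ref{lem:tame}, there is $\delta<\lambda$ such that
\begin{equation}\label{eq:iso}
\text{if $B\cong C'+B'$ with $C'\approx_\delta C$ and $B'\approx_\delta B$, then $C'\cong C$ and $B'\cong B$.}
\end{equation}
Since $B\cong(C+C)+B$, it follows that $C+C\not\approx_\delta C$. By Lemma \ref{lem:lind},
\begin{equation}\label{eq:nodouble}
C\not\approx_\delta Z+C+C\quad\text{whenever $Z$ is a word or empty.}
\end{equation}

\begin{claim}\label{cl:cut}
If $A+C+C=A'+C'$ with $A'\approx_{\delta+1}A$ and $C'\approx_{\delta+1}C$, then $A'\approx_\lambda A$ and $C'\cong C$.
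\end{claim}

\begin{proof}
By \eqref{eq:nodouble}, $C'$ begins strictly after the start of the first $C$. So $A'=A+Y$ and $C+C=Y+C'$ for some word $Y$. We show that $Y\approx_\delta C$. This is clear if $C'$ is exactly the second $C$. Otherwise there is a word $X$ such that either
\[\text{(i) } C=Y+X \text{ and } C'=X+C,\qquad\text{or}\qquad\text{(ii) } Y=C+X \text{ and } C=X+C'.\]
Let $V=Y$ in case (i) and $V=C$ in case (ii), so that $Y$ and $C$ are $V$ and $V+X$ in some order. Both $A+Y$ and $A+C$ are $\approx_{\delta+1}A$. Therefore
\[A+V\approx_{\delta+1}A\quad\text{and}\quad A+X\approx_{\delta+1}A+V+X\approx_{\delta+1}A.\]
In both cases $C'\approx_{\delta+1}C$ also gives $X+C\approx_{\delta+1}C$.

Apply Lemma \ref{lem:compare}. Suppose $X\cdot n\approx_\delta Z+V$. Since $C$ is $V$ or $V+X$, we have $X\cdot m\approx_\delta Z+C$ for $m=n$ or $m=n+1$. Then
\[C\approx_\delta X\cdot m+C\approx_\delta Z+C+C,\]
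contrary to \eqref{eq:nodouble}. So $V\approx_\delta V+X$, that is, $Y\approx_\delta C$.

Now $B\cong C+C+B=Y+(C'+B)$ and $C'+B\approx_\delta B$. By \eqref{eq:iso}, $Y\cong C$ and $C'+B\cong B$. A second application of \eqref{eq:iso} gives $C'\cong C$. Finally, $A'\cong A+C\approx_\lambda A$.
\end{proof}

Since $A\approx_\lambda A+C$, we can write $A=A_1+C_1$ with $A_1\approx_{\delta+1}A$ and $C_1\approx_{\delta+1}C$. Let $\delta<\varepsilon<\lambda$. As $A\approx_\lambda A+C+C$, this factorization is matched at level $\varepsilon$ by some factorization $A+C+C=A'+C'$. Claim \ref{cl:cut} applies to it, so $A_1\approx_\varepsilon A$ and $C_1\approx_\varepsilon C$. Thus $A_1\approx_\lambda A$ and $C_1\approx_\lambda C$. All four words are factors of $A$ or $B$, and so are tame. By Lemma \ref{lem:tame}, $A_1\cong A$ and $C_1\cong C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
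Suppose $L$ has a $\Sigma_{\lambda+2}$ Scott sentence and no doubling interval. Choose $\bar p=(p_1<\dots<p_n)$ over which all orbits are $\Sigma_\lambda$-definable. Let $W=1+L$, let $p_0$ be its least element, and let $p_{n+1}=\infty$. Each orbit over $\bar p$ is defined by a single disjunct of complexity below $\lambda$, so each factor $W_i=[p_i,p_{i+1})$ is tame.

We show that every $\bar q\equiv_\lambda\bar p$ is automorphic to $\bar p$. This suffices. Indeed, the orbit of $\bar p$ is then $\Pi_\lambda$-definable, and quantifying over it makes every orbit $\Sigma_{\lambda+1}$-definable. So $L$ has a $\Pi_{\lambda+2}$ Scott sentence, and Theorem \ref{thm:known}(2) applies.

Applying Lemma \ref{lem:tame}(3) to each $W_i$ gives an elementary embedding $f\colon W\to W$ with $f(\bar p)=\bar q$. For each $i$ the sequence $f^k(p_i)$ is monotone, so it eventually stays in a single $W_j$. Choose a positive power $g$ of $f$ such that, for each $i$, the points $g^k(p_i)$ with $k\geq1$ all lie in a single $W_j$.

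\begin{claim}\label{cl:move}
Let $A$ be tame, and let $x$ be one of $p_1,\dots,p_n$. If $gx>x$ and $A\approx_\lambda A+[x,gx)$, then $A\cong A+[x,gx)$. If $gx<x$ and $A\approx_\lambda[gx,x)+A$, then $A\cong[gx,x)+A$.
\end{claim}

\begin{proof}
We prove the first statement; the second is its mirror image. Let $C=[x,gx)$. The factors $[g^kx,g^{k+1}x)$ with $k\geq1$ lie in some $W_j$, so they are tame. The word $C$ embeds elementarily into each of them, so it is tame and isomorphic to each of them. Hence the tame word $B=[gx,p_{j+1})$ begins with $C\cdot\omega$, and so $B\cong C+B$. Since $C$ is not doubling, Lemma \ref{lem:key} applies.
\end{proof}

Fix $i$, and write $a=p_i$, $b=p_{i+1}$, and $A=[a,b)$. We show that $[g^ka,g^kb)$ is tame for some $k\geq1$. There are four cases.

\emph{Case 1: $ga\geq a$ and $gb\leq b$.} Then $[ga,gb)$ is a factor of $A$.

\emph{Case 2: $ga\leq a$ and $gb\geq b$.} Write $[ga,gb)=E+A+C$, where $E$ and $C$ may be empty. This word is $\approx_\lambda A$, so Lemma \ref{lem:lind} gives $A\approx_\lambda E+A\approx_\lambda A+C$. By Claim \ref{cl:move}, $A\cong E+A\cong A+C$. Thus $[ga,gb)\cong A$.

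\emph{Case 3: $ga>a$ and $gb>b$.} If $g^ka\geq b$ for some $k\geq1$, then $[g^ka,g^kb)$ is contained in $[g^ka,g^{2k}a)$, which lies in a single $W_j$. Otherwise all the factors $[g^ka,g^{k+1}a)$ with $k\geq0$ lie in $A$. They are tame and $\approx_\lambda$-equivalent, and hence isomorphic. It follows that $[ga,b)\cong A$. So $A\approx_\lambda[ga,gb)\cong A+[b,gb)$, and Claim \ref{cl:move} gives $[ga,gb)\cong A$.

\emph{Case 4: $ga<a$ and $gb<b$.} This is the mirror image of Case 3.

The word $[fa,fb)$ embeds elementarily into $[g^ka,g^kb)$, so it is tame. Being $\approx_\lambda A$, it is isomorphic to $A$. As this holds for every $i$, the tuples $\bar p$ and $\bar q$ are automorphic.
\end{proof}

\section{Proof of Proposition \ref{prop:low}}

We first show that $L$ has finitely many blocks in both cases. Suppose it has infinitely many.

In case (1), choose $\bar p$ over which all orbits are $\Sigma_2$-definable. Some open interval $I$ cut out by $\bar p$ has infinitely many blocks. Suppose $I$ has long chains, and take $x,y$ in distinct blocks of $I$ other than the first and last. By Lemma \ref{lem:two}(2), every $\Sigma_2$ formula over $\bar p$ that is true of $(x,y)$ is also true of a pair lying in one block. This contradicts the choice of $\bar p$.

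So the blocks of $I$ have bounded finite size. Two finite blocks cannot be adjacent, so the blocks are densely ordered. Pass to a nonempty open interval of blocks in which the set of sizes that occur is minimal. Each of these sizes occurs densely there. Let $x<y$ be the first points of two blocks of equal size in this interval. Cantor's back-and-forth argument shows that $[x,y)$ is doubling, a contradiction.

In case (2), choose $\bar p$ over which every point is $\Sigma_3$-definable. The order of the blocks of $L$ is infinite and scattered, so it has an infinite block itself. Reversing $L$ if necessary, we obtain consecutive blocks $B_0<B_1<\cdots$ of $L$. By rigidity none has type $\zeta$. If some $B_i$ has a greatest element, then $B_{i+1}$ has no least element, so it has type $\omega^*$, and so do all later $B_j$. Otherwise all have type $\omega$. After discarding finitely many, we may assume that the $B_i$ are all isomorphic and do not meet $\bar p$.

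Fix $z\in B_1$, and take any tuple containing $z$, $\bar p$, and a point of $B_0$. For each $i\geq1$, move the points of the tuple that lie in $B_i$ to the same positions in $B_{i+1}$. Every interval keeps its isomorphism type, except the one ending at the first moved point. That interval keeps its $\equiv_2$-class by Lemma \ref{lem:two}(1). So every $\Sigma_3$ formula over $\bar p$ that is true of $z$ is also true of a point of $B_2$, a contradiction.

Thus $L$ has Hausdorff rank $1$, and it has a $\dS_3$ Scott sentence by Theorem \ref{thm:known}(3). It remains to see that $L$ has no $\Sigma_3$ Scott sentence. Since $L$ has an infinite block, any tuple $\bar p$ cuts out an infinite interval containing two successive points. An existential formula over $\bar p$ true of this pair is also true of a non-successive pair, since the finitely many witnesses in that interval can be spread out. So $pSR(L)>1$, and the complexity of $L$ is $\Pi_3$ or $\dS_3$. \qed

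\begin{thebibliography}{AGHT21}

\bibitem[AGHT21]{AGHT}
R.~Alvir, N.~Greenberg, M.~Harrison-Trainor, and D.~Turetsky.
Scott complexity of countable structures.
\emph{J. Symb. Log.}, 86(4):1706--1720, 2021.

\bibitem[AKM20]{AKM}
R.~Alvir, J.~Knight, and C.~McCoy.
Complexity of Scott sentences.
\emph{Fund. Math.}, 2020. arXiv:1807.02715.

\bibitem[AR20]{AR}
R.~Alvir and D.~Rossegger.
The complexity of Scott sentences of scattered linear orders.
\emph{J. Symb. Log.}, 85(3):1079--1101, 2020.

\bibitem[Ash86]{As86}
C.~J. Ash.
Recursive labelling systems and stability of recursive structures in hyperarithmetical degrees.
\emph{Trans. Amer. Math. Soc.}, 298(2):497--514, 1986.

\bibitem[AK00]{AK}
C.~J. Ash and J.~Knight.
\emph{Computable Structures and the Hyperarithmetical Hierarchy}.
Elsevier, 2000.

\bibitem[GHT24]{GHT}
D.~Gonzalez and M.~Harrison-Trainor.
Scott spectral gaps are bounded for linear orderings.
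arXiv:2411.12084, 2024.

\bibitem[GHTH24]{GHTH}
D.~Gonzalez, M.~Harrison-Trainor, and M.-C. Ho.
Scott analysis, linear orders and almost periodic functions.
arXiv:2406.01836, 2024.

\bibitem[G\L RS25]{GLRS}
D.~Gonzalez, M.~\L e\l yk, D.~Rossegger, and P.~Szlufik.
Classifying the complexities of models of arithmetic.
arXiv:2507.12025, 2025.

\bibitem[GR24]{GR}
D.~Gonzalez and D.~Rossegger.
Scott sentence complexities of linear orderings.
\emph{J. Symb. Log.}, published online 2024. arXiv:2305.07126.

\bibitem[GRT26]{GRT}
D.~Gonzalez, D.~Rossegger, and D.~Turetsky.
Scott analysis below the Vaught ordinal.
arXiv:2606.15205, 2026.

\bibitem[Mil83]{Mi83}
A.~W. Miller.
On the Borel classification of the isomorphism class of a countable model.
\emph{Notre Dame J. Formal Logic}, 24(1):22--34, 1983.

\bibitem[Mon15]{Mo15}
A.~Montalb\'an.
A robuster Scott rank.
\emph{Proc. Amer. Math. Soc.}, 143(12):5427--5436, 2015.

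\bibitem[Ros82]{Ros}
J.~G. Rosenstein.
\emph{Linear Orderings}.
Academic Press, 1982.

\bibitem[Sco65]{Sc65}
D.~Scott.
Logic with denumerably long formulas and finite strings of quantifiers.
In \emph{The Theory of Models}, pages 329--341. North-Holland, 1965.

\end{thebibliography}

\end{document}
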